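\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HC}[1]{{\bf H}^{#1}_{\mathbb C}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}

\title[Discreteness of the complexified Coxeter tetrahedron]{A short proof of discreteness for the complexified Coxeter tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=(\mathbb Z_2\oplus\mathbb Z_2)*(\mathbb Z_2\oplus\mathbb Z_2)$ be the reflection group of the real hyperbolic tetrahedron with two opposite right angles and four zero angles. Its type-preserving representations into $\PU(3,1)$ with complex reflection generators form a family $\rho_\theta$, $\theta\in[\frac{5\pi}{6},\pi]$. Jiming Ma proved that every $\rho_\theta$ is discrete and faithful, using Dirichlet domains and computer calculations. We give a short proof by hand, which treats all parameters at once. It rests on the fact that the sum of the squared moduli of the inner products of a point with the four polar vectors is uniformly convex along reduced words.
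\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

A real hyperbolic reflection group can be deformed in complex hyperbolic space by replacing its generators with complex reflections. One then asks which deformations remain discrete and faithful. Complex hyperbolic space of dimension at least two has no totally geodesic real hypersurfaces, so the mirrors no longer bound a fundamental polyhedron, and a different argument is needed.

The model case is the ideal triangle group in $\PU(2,1)$. Goldman and Parker \cite{GP} proved discreteness on an interval of parameters and conjectured the sharp range. Schwartz proved their conjecture \cite{Sch1,Sch2}. Gongopadhyay and Pratoussevitch \cite{GoPr} recently gave a shorter proof, by a ping-pong argument based on explicit identities between Hermitian forms.

Deformations into $\PU(3,1)$ were taken up by Ma \cite{Ma,Ma2,Ma3}. In \cite{Ma} he settled a whole moduli space, that of an infinite volume Coxeter tetrahedron. His proof constructs a ten-sided Dirichlet domain for a subgroup of index two. It determines how the bounding bisectors meet, in several cases by numerical optimization in Maple, and then applies the Poincar\'e polyhedron theorem. One endpoint of the moduli space needs a separate argument. Our purpose is to prove the same theorem directly from the Gram matrix.

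\subsection{Main result of the paper}

Let
$$G=\left\langle \iota_1,\iota_2,\iota_3,\iota_4 \ \middle|\ \iota_1^2=\iota_2^2=\iota_3^2=\iota_4^2=(\iota_1\iota_3)^2=(\iota_2\iota_4)^2=id\right\rangle .$$
Thus $G=G_1*G_2$, where $G_1=\langle\iota_1,\iota_3\rangle$ and $G_2=\langle\iota_2,\iota_4\rangle$ are Klein four-groups. The representation $\rho_\theta$ sends $\iota_j$ to the complex reflection $I_j$ in a complex plane $\mathcal P_j\subset\HC3$. The planes $\mathcal P_j$ and $\mathcal P_{j+2}$ are orthogonal, and $\mathcal P_j$ and $\mathcal P_{j+1}$ are asymptotic. Indices are taken mod $4$, and explicit formulas are in Section \ref{sec:moduli}.

\begin{thm}[Ma {\cite[Theorem 1.1]{Ma}}]\label{thm:main}
For every $\theta\in[\frac{5\pi}{6},\pi]$, the representation $\rho_\theta:G\to\PU(3,1)$ is faithful and has discrete image.
\end{thm}

Let $n_j$ be a unit polar vector of $\mathcal P_j$. For a point $p$ with lift $z$, $\ip zz=-1$, put
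\begin{equation}\label{eq:F}
F(p)=\sum_{j=1}^4|\ip z{n_j}|^2 .
\end{equation}
Geometrically, $F(p)$ is the sum of the four numbers $\sinh^2(\frac12\operatorname{dist}(p,\mathcal P_j))$. The proof has two steps.
\begin{itemize}
\item We show that $F(gp)+F(hp)\ge 2F(p)+2$ for all nontrivial $g\in G_1$ and $h\in G_2$. Up to symmetry there are three pairs $\{g,h\}$, and each is handled by completing a square.
\item Every letter of a reduced word in $G_1*G_2$ is an involution. So the first step says that the second differences of $F$ along a reduced word are at least $2$. Hence $F$ grows at least quadratically, and this gives both faithfulness and discreteness.
\end{itemize}
The argument works in $\HC N$ for every $N\geq2$. It does not recover the description of the Dirichlet domain in \cite{Ma}, but it gives a fundamental domain for $G$ itself, defined by six inequalities (Remark \ref{rem:domain}).

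The general strategy has classical precedents. Replacing the distance in Dirichlet's construction by a function that is linear on a cone of forms goes back to Selberg \cite{Sel}. Propagating an inequality along reduced words is the method of Tits for real reflection groups (see \cite[Chapter 5]{Hum}), and also that of descent on the Markoff tree (see \cite{Bow}). Sums of squares are used for discreteness questions in \cite{GoPr}. The contribution here is the choice of $F$ and the inequality it satisfies. No result of these works, or of \cite{Ma}, is used in the proof.

\medskip
{\bf Organization.} Section \ref{sec:background} fixes notation. Section \ref{sec:moduli} recalls the representations and normalizes their polar vectors. Section \ref{sec:convex} proves the inequality for $F$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

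A general reference for this section is \cite{Go}.

\subsection{Complex hyperbolic space}

Let $\mathbb C^{N,1}$ be $\mathbb C^{N+1}$ with the Hermitian form
$$\ip zw=z_1\bar w_1+\dots+z_N\bar w_N-z_{N+1}\bar w_{N+1}.$$
The space $\HC N$ is the set of negative lines in $\mathbb C^{N,1}$, and $\PU(N,1)$ acts continuously on it. We always lift a point of $\HC N$ to a vector $z$ with $\ip zz=-1$. Such a lift is unique up to a scalar of modulus one, so \eqref{eq:F} defines a continuous nonnegative function. Since the signature is $(N,1)$, the form is positive definite on the orthogonal complement of any negative vector.

\subsection{Complex reflections}

If $\ip nn=1$, the complex reflection of order two with polar vector $n$ is represented by
\begin{equation}\label{eq:refl}
z\longmapsto z-2\ip zn\,n .
\end{equation}
(The matrix used in \cite{Ma} is the negative of this one, and defines the same element of $\PU(N,1)$.) Multiplying $n$ by a scalar of modulus one does not change the reflection. Reflections with orthogonal polar vectors commute.

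\section{The moduli space of representations of $G$}\label{sec:moduli}

\subsection{The representations $\rho_\theta$}

\begin{defn}\label{def:adm}
A quadruple $n_1,n_2,n_3,n_4\in\mathbb C^{N,1}$ is \emph{admissible} if
$$\ip{n_j}{n_j}=1,\qquad \ip{n_j}{n_{j+2}}=0,\qquad |\ip{n_j}{n_{j+1}}|=1\qquad\text{for all } j \bmod 4 .$$
It determines a representation $\rho:G\to\PU(N,1)$, which sends $\iota_j$ to the reflection $I_j$ with polar vector $n_j$. We write $gp$ for $\rho(g)(p)$.
\end{defn}

For $\theta\in[\frac{5\pi}6,\pi]$, the representation $\rho_\theta$ of \cite{Ma} is given by the vectors $n_j=J^{j-1}n_1\in\mathbb C^{3,1}$, where $J=\operatorname{diag}(-1,\ii,-\ii,1)$ and
$$n_1=\tfrac12\left(\sqrt{1-2\cos\theta},\ \sqrt{1-2\sin\theta},\ \sqrt{1+2\sin\theta},\ \sqrt{-1-2\cos\theta}\right)^t .$$
All four radicands are nonnegative, and
$$\ip{n_1}{n_1}=1,\qquad \ip{n_1}{Jn_1}=\mathrm e^{\ii\theta},\qquad \ip{n_1}{J^2n_1}=0 .$$
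Since $J$ preserves the form and $J^4=id$, the quadruple is admissible. This is the only property of $\rho_\theta$ that we need.

\subsection{Normalizing the polar vectors}\label{subsec:normal}

The following operations preserve admissibility, the set of four reflections, and the function $F$:
\begin{itemize}
\item relabeling by a permutation that preserves the partition $\{\{1,3\},\{2,4\}\}$;
\item multiplying the $n_j$ by scalars of modulus one.
\end{itemize}
Whatever the labeling, we can rescale $n_1$ and $n_3$ so that $\ip{n_1}{n_2}=\ip{n_3}{n_2}=-1$, and then rescale $n_4$ so that $\ip{n_1}{n_4}\ip{n_3}{n_4}=1$. This gives
\begin{equation}\label{eq:normal}
\ip{n_1}{n_2}=\ip{n_3}{n_2}=-1,\qquad \ip{n_1}{n_4}=-\bar\kappa,\qquad \ip{n_3}{n_4}=-\kappa ,
\end{equation}
where $\kappa=c+\ii s$ with $c,s$ real and $c^2+s^2=1$.

\section{Convexity of the function $F$}\label{sec:convex}

The whole proof depends on the following inequality.

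\begin{prop}\label{prop:convex}
Let $n_1,\dots,n_4\in\mathbb C^{N,1}$ be admissible. For all nontrivial $g\in G_1$ and $h\in G_2$, and all $p\in\HC N$,
$$F(gp)+F(hp)\ \ge\ 2F(p)+2 .$$
\end{prop}

\subsection{The action in coordinates}

Assume \eqref{eq:normal}. Fix $p$ with lift $z$, and put $x_j=\ip z{n_j}$ and
$$u=x_1+x_3,\qquad v=\bar\kappa x_1+\kappa x_3,\qquad y=x_2+u,\qquad t=x_4+v-2cy .$$
By \eqref{eq:refl}, the reflection $I_j$ replaces $x_k$ by $x_k-2\ip{n_j}{n_k}x_j$. So $(x_1,x_2,x_3,x_4)$ is transformed as follows:
\begin{align*}
I_1&:\ (-x_1,\ x_2+2x_1,\ x_3,\ x_4+2\bar\kappa x_1),\\
I_2&:\ (x_1+2x_2,\ -x_2,\ x_3+2x_2,\ x_4),\\
I_1I_3&:\ (-x_1,\ x_2+2u,\ -x_3,\ x_4+2v),\\
I_2I_4&:\ \big(x_1+2(x_2+\kappa x_4),\ -x_2,\ x_3+2(x_2+\bar\kappa x_4),\ -x_4\big).
\end{align*}
Write $\delta(g)=\frac14\big(F(gp)-F(p)\big)$. Since $\frac14(|a+2b|^2-|a|^2)=|b|^2+\re(a\bar b)$, we get
\begin{align*}
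\delta(\iota_1)&=2|x_1|^2+\re(x_1\bar x_2+x_1\overline{\kappa x_4}),\\
\delta(\iota_2)&=2|x_2|^2+\re(u\bar x_2),\\
\delta(\iota_1\iota_3)&=|u|^2+|v|^2+\re(u\bar x_2+v\bar x_4),\\
\delta(\iota_2\iota_4)&=|x_2+\kappa x_4|^2+|x_2+\bar\kappa x_4|^2+\re(u\bar x_2+v\bar x_4).
\end{align*}

The signature of the form enters only through the next lemma.

\begin{lemma}\label{lem:E}
For every $\lambda\in\mathbb C$,
$$E(\lambda):=|y|^2-|x_1|^2-|x_3|^2+2\re(\lambda\bar t\,)+(4c^2-1)|\lambda|^2\ \ge\ 1 .$$
\end{lemma}

\begin{proof}
Let $m=n_1+n_2+n_3$. By \eqref{eq:normal}, the vectors $n_1,n_3,m$ are pairwise orthogonal, and
$$\ip mm=-1,\qquad \ip zm=y,\qquad \ip m{n_4}=-2c .$$
Let $a'$ denote the orthogonal projection of a vector $a$ to $\{n_1,n_3,m\}^\perp$. Then
$$\ip{a'}{b'}=\ip ab-\ip a{n_1}\ip{n_1}b-\ip a{n_3}\ip{n_3}b+\ip am\ip mb .$$
In particular,
$$\ip{z'}{z'}=|y|^2-|x_1|^2-|x_3|^2-1,\qquad \ip{z'}{n_4'}=t,\qquad \ip{n_4'}{n_4'}=4c^2-1 .$$
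Hence $E(\lambda)-1=\ip{z'+\lambda n_4'}{z'+\lambda n_4'}$. This is nonnegative, because $z'+\lambda n_4'$ is orthogonal to the negative vector $m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:convex}}

We must show that $\delta(g)+\delta(h)\ge\frac12$. After relabeling as in Subsection \ref{subsec:normal}, the unordered pair $\{g,h\}$ is one of
$$\{\iota_1,\iota_2\},\qquad \{\iota_1\iota_3,\iota_2\},\qquad \{\iota_1\iota_3,\iota_2\iota_4\}.$$
In the last case we may also apply the permutation $(12)(34)$, so we may assume there that
\begin{equation}\label{eq:wlog}
|x_2|^2+|x_4|^2\le|x_1|^2+|x_3|^2 .
\end{equation}
We then rescale to obtain \eqref{eq:normal}, which does not change the moduli $|x_j|$.

\medskip
(1) \emph{The pair $\{\iota_1,\iota_2\}$.} Since $2c\kappa=1+\kappa^2$, the definition of $t$ gives
$$\kappa x_4=\kappa^2x_1+(1+\kappa^2)x_2+x_3+\kappa t .$$
Substituting this in $\delta(\iota_1)$ and using $2\re(\kappa^2)=4c^2-2$, we find
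\begin{align*}
2\delta(\iota_1)+2\delta(\iota_2)={}&(4c^2+2)|x_1|^2+4|x_2|^2\\
&+2\re\big((3+\bar\kappa^2)x_1\bar x_2+x_2\bar x_3+x_1\bar x_3+\bar\kappa x_1\bar t\,\big).
\end{align*}
On the other hand, expanding $|y|^2=|x_1+x_2+x_3|^2$ gives
$$E(\bar\kappa x_1)=(4c^2-1)|x_1|^2+|x_2|^2+2\re\big(x_1\bar x_2+x_2\bar x_3+x_1\bar x_3+\bar\kappa x_1\bar t\,\big).$$
The difference of these two expressions is
$$3|x_1|^2+3|x_2|^2+2\re\big((2+\bar\kappa^2)x_1\bar x_2\big)=2|x_1+x_2|^2+|x_1+\kappa^2x_2|^2\ \ge\ 0 .$$
By Lemma \ref{lem:E}, $\delta(\iota_1)+\delta(\iota_2)\ge\frac12E(\bar\kappa x_1)\ge\frac12$.

\medskip
(2) \emph{The pair $\{\iota_1\iota_3,\iota_2\}$.} Since $x_2+u=y$ and $x_4+v=2cy+t$,
\begin{align*}
\delta(\iota_1\iota_3)+\delta(\iota_2)&=|y|^2+|x_2|^2+2c\re(v\bar y)+\re(v\bar t\,),\\
E(v/2)&=|y|^2-|x_1|^2-|x_3|^2+(c^2-\tfrac14)|v|^2+\re(v\bar t\,).
\end{align*}
Writing $y=x_2+u$ and completing the square in $x_2$, the difference becomes
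\begin{equation}\label{eq:rem}
|x_2+cv|^2+\tfrac14|v|^2+|x_1|^2+|x_3|^2+2c\re\big(v\,\overline{(u-cv)}\big).
\end{equation}
Now $u-cv=\ii sw$, where $w=\bar\kappa x_1-\kappa x_3$. Since $|2cs|\le1$, the last term of \eqref{eq:rem} has absolute value at most
$$|v||w|\le\tfrac12(|v|^2+|w|^2)=|x_1|^2+|x_3|^2 .$$
So \eqref{eq:rem} is nonnegative, and $\delta(\iota_1\iota_3)+\delta(\iota_2)\ge E(v/2)\ge1$.

\medskip
(3) \emph{The pair $\{\iota_1\iota_3,\iota_2\iota_4\}$.} We drop the two squares in $\delta(\iota_2\iota_4)$ and then use \eqref{eq:wlog}:
\begin{align*}
\delta(\iota_1\iota_3)+\delta(\iota_2\iota_4)&\ge|u|^2+|v|^2+2\re(u\bar x_2+v\bar x_4)\\
&=|y|^2+|x_4+v|^2-|x_2|^2-|x_4|^2\\
&\ge|y|^2-|x_1|^2-|x_3|^2=E(0)\ge1 .
\end{align*}
This proves Proposition \ref{prop:convex}. \qed

\begin{remark}
For $\rho_\theta$ we have $\re(\kappa^2)=\re\prod_j\ip{n_j}{n_{j+1}}=\cos4\theta$, so $4c^2-1=1+2\cos4\theta$. This number vanishes at $\theta=\frac{5\pi}6$, where the four polar vectors become linearly dependent. We never divide by it, so this endpoint needs no special treatment.
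\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove that the representation $\rho$ of any admissible quadruple in $\mathbb C^{N,1}$ is discrete and faithful. By Section \ref{sec:moduli}, this includes every $\rho_\theta$.

Write a nontrivial $\gamma\in G$ as a reduced word $\gamma=g_k\cdots g_1$, whose letters are nontrivial and lie alternately in $G_1$ and $G_2$. We call $k$ the length of $\gamma$. For $p\in\HC N$ put $p_0=p$ and $p_j=g_jp_{j-1}$. Each $g_j$ is an involution, so for $1\le j<k$ we have
$$p_{j-1}=g_jp_j,\qquad p_{j+1}=g_{j+1}p_j .$$
Proposition \ref{prop:convex}, applied at $p_j$, gives
$$F(p_{j+1})-F(p_j)\ \ge\ F(p_j)-F(p_{j-1})+2 .$$
Hence $F(p_{j+1})-F(p_j)\ge F(p_1)-F(p_0)+2j$ for $0\le j<k$. Summing over $j$,
\begin{equation}\label{eq:growth}
F(\gamma p)-F(p)\ \ge\ k\big(F(g_1p)-F(p)\big)+k(k-1).
\end{equation}
Since $F\ge0$, we can fix a point $p$ with $F(p)<\inf F+1$. Then $F(g_1p)-F(p)>-1$, and so for every $\gamma$ of length $k\ge1$,
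\begin{equation}\label{eq:final}
F(\gamma p)-F(p)\ >\ k(k-2).
\end{equation}

By \eqref{eq:final}, no element of length at least two fixes $p$, so none lies in $\ker\rho$. If $\ker\rho$ contained an element $g$ of length one, it would contain the element $hgh^{-1}$ of length three, where $h$ is any nontrivial element of the other factor. Thus $\rho$ is faithful.

The set $\{f\in\PU(N,1):F(f(p))<F(p)+3\}$ is an open neighborhood of the identity. By \eqref{eq:final}, it contains $\rho(\gamma)$ only if $\gamma$ has length at most two. There are finitely many such $\gamma$, so $\rho(G)$ is discrete. This proves Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:domain}
Inequality \eqref{eq:growth} also gives a fundamental domain. Let $D$ be the set of points $p$ with $F(p)\le F(gp)$ for the six nontrivial elements $g$ of $G_1\cup G_2$. Let $D'$ be the subset where all six inequalities are strict.

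For any $p$, \eqref{eq:growth} shows that $F(\gamma p)\to\infty$ with the length of $\gamma$. So $F$ attains a minimum on every orbit, and every orbit meets $D$. Again by \eqref{eq:growth}, a point of $D$ minimizes $F$ on its orbit, and a point $p\in D'$ satisfies $F(\gamma p)>F(p)$ for all $\gamma\ne id$. Therefore $\gamma D'\cap D=\emptyset$ for all $\gamma\ne id$.
\end{remark}

\end{document}
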